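\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Lower bounds for long mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a Dirichlet series
\[F(s)=\sum_{n=1}^{\infty}a_nn^{-s},\qquad a_1=1,\]
in the extended Selberg class. Thus the series converges absolutely
when $\sigma>1$, its product with some power of $s-1$ is entire of
finite order, and the function
\[\Phi(s)=Q^sF(s)\prod_{j=1}^k\Gamma(\lambda_js+\mu_j)\]
obeys $\Phi(s)=\omega\overline{\Phi(1-\overline{s})}$, with $Q>0$,
$\lambda_j>0$, $\Re(\mu_j)\ge 0$ and $|\omega|=1$. We take the degree
$d=2\sum\lambda_j$ to be positive.

Fix $A\ge 1$. By a mollifier of length $T^\theta$ we mean any sum
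\[M(s)=\sum_{n\le T^\theta}b_nn^{-s},\qquad b_1=1,\quad |b_n|\le T^A.\]
Its success is measured by
\[\mathcal{I}(M)=\frac1T\int_T^{2T}|1-F(\tfrac12+it)M(\tfrac12+it)|^2\dd t,\]
and we write $I_T(\theta)$ for the infimum of $\mathcal{I}(M)$ over all
such $M$. This is a non-increasing function of $\theta$.

When $F=\zeta$, Levinson's mollifier has $\mathcal{I}(M)\sim 1/\theta$
for $\theta<4/7$, by work of Conrey \cite{Con}, and Farmer \cite{Far}
conjectures the same for every $\theta$. Radziwi\l\l\ \cite{Rad} asked
whether a long mollifier can do better. For $F=\zeta$ and
$b_n\ll n^\ep$ he proved that
\begin{equation}\label{R1}
\mathcal{I}(M)\ge c/\theta
\end{equation}
with an unspecified constant $c>0$, and he suggested that the true
constant is 1. Assuming both the Riemann Hypothesis and the Pair
Correlation Conjecture he showed that
\begin{equation}\label{R2}
\mathcal{I}(M)\ge\frac{1}{\theta+1/2}+o(1),
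\end{equation}
which gives $c=1-\ep$ for large $\theta$. Here we reach the constant
$1-\ep$ with neither hypothesis, and for every $F$, at the cost of a
small exceptional set.

\begin{theorem}
Let $0<\ep<1$. There is a constant $C(\ep)$, depending on $\ep$ alone,
such that for any fixed $\Theta$ and all sufficiently large $T$ we have
\begin{equation}\label{T1}
I_T(\theta)\ge(1-\ep)\frac{d}{d+\theta}
\end{equation}
for all $\theta\in[0,\Theta]$ outside a set $\mathcal{E}_T$ with
\[\int_{\mathcal{E}_T}\frac{{\rm d}\theta}{d+\theta}\le C(\ep).\]
Moreover, for each fixed $\theta\ge\theta_0(\ep,F,A)$, the inequality
$I_T(\theta)\ge(1-\ep)d/\theta$ holds for a set of $T$ of upper
logarithmic density at least $1-\ep$.
\end{theorem}

In particular
\[\liminf_{\theta\to\infty}\;\limsup_{T\to\infty}\;\theta I_T(\theta)\ge d.\]
So once $\theta$ is large, no choice of mollifiers for $\zeta(s)$ can
improve by a factor $1-\ep$, for all large $T$, on the value which Farmer
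predicts. If his conjecture is true the constant is best possible.

There is also an inequality with no exceptions.

\begin{theorem}
For any fixed $\theta\ge 0$ we have
\begin{equation}\label{T2}
\int_\theta^{2\theta+d}\log\big(1+I_T(u)\big)\dd u\ge d\log 2+o(1)
\end{equation}
as $T\to\infty$, and hence
\begin{equation}\label{T3}
I_T(\theta)\ge 2^{d/(d+\theta)}-1+o(1).
\end{equation}
\end{theorem}

The number $d\log 2$ is the integral of $d/(d+u)$ over the range in
(\ref{T2}). Thus $1+I_T(u)$ is asymptotically at least $e^{d/(d+u)}$ in
geometric mean, whenever $d+u$ runs over a dyadic interval. Since
\[e^{1/(1+u)}-1=\frac{1}{u+1/2}+O(u^{-3}),\]
this is an unconditional averaged form of (\ref{R2}), which retains even
the term $1/2$.

If one fixes $\theta$ and asks for a bound valid for \emph{every} large
$T$, we do not obtain the constant $1-\ep$. What (\ref{T3}) gives in
(\ref{R1}) is $c=\log 2-\ep$, for large $\theta$. The obstacle is that, at
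certain heights, many zeros might have a neighbour at a distance of order
$(\theta\log T)^{-1}$. This also makes $\theta_0$ ineffective.
\bigskip

The proof of (\ref{R1}) in \cite{Rad} uses a well-spaced set of zeros on
the critical line. Its constant is therefore limited by the proportion
of zeros known to lie there, recently raised beyond $2/3$ for $\zeta(s)$ by
Alp\"oge and Furman \cite{AF}, and it does not apply to a general $F$.
On the Riemann Hypothesis alone Radziwi\l\l\ bounds $\mathcal{I}(M)$ in
terms of an integral of Montgomery's pair correlation function. The
estimates of Carneiro, Chandee, Chirre and Milinovich \cite{CCCM} for this
integral do not reach the constant 1, and Theorem 1 appears to be new even
under that hypothesis. Our arguments need no zeros on the critical line,
and no Euler product.
\bigskip

Both theorems will be deduced from statements about polynomials. We write
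$\|P\|^2$ for the mean of $|P|^2$ on the unit circle. Given non-zero complex
numbers $z_1,\ldots,z_N$, not necessarily distinct, put
$\delta=|z_1\cdots z_N|$, and for $n\ge N$ define
\[E_n=\min\Big\{\|P\|^2:\ \deg P\le n,\ P(0)=1,\
\prod_{j\le N}(z-z_j)\mbox{ divides }P(z)\Big\}.\]

\begin{lemma}
For every $n\ge N$ we have $E_nE_{n+1}\cdots E_{2n-1}\ge 2^N\delta^{-n}$.
\end{lemma}

\begin{lemma}
Let $0<\ep<1$, and let $\mathcal{B}$ be the set of $n\ge N$ for which
\[n\log\delta\le N\quad\mbox{and}\quad E_n<1+(1-\ep)N/n.\]
Then $\sum_{n\in\mathcal{B}}1/n$ is bounded in terms of $\ep$ alone.
\end{lemma}

Since $E_n$ is non-increasing, Lemma 1 shows that a polynomial of degree
$n$ with $P(0)=1$ and $N$ zeros on the unit circle has
$\|P\|^2\ge 2^{N/n}$. For lower bounds of the shape $1+cN/n$ in the supremum
norm, see Totik \cite{Tot}. The set $\mathcal{B}$ need not be empty: for
the two points $e^{\pm 4i/n}$ one finds that $n(E_n-1)\to 1.817\ldots$.

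The link with mollifiers comes from Jensen's formula and the functional
equation. From now on $L=(2\pi)^{-1}T\log T$.

\begin{lemma}
Fix $\Theta>0$ and $0<\tau<1$. For each large $T$ there are non-zero
numbers $z_1,\ldots,z_N$, with $N\sim dL$ and $\log\delta=o(1)$, such that
\[E_n\le(1+\tau)\big(1+I_T(\theta)\big)\]
whenever $0\le\theta\le\Theta$ and $n\ge(d+\theta+\tau)L$.
\end{lemma}

To obtain Theorem 2 we take $\Theta=2\theta+d$ and
$n=\lceil(d+\theta+\tau)L\rceil+1$, and cut $[\theta,2\theta+d]$ into $n$
equal intervals. If $u$ lies in the $j$-th of these then
$u\le\theta+j/L$, so that $n+j-1\ge(d+u+\tau)L$. Lemma 3 then gives
\[\log E_{n+j-1}\le\tau+\log\big(1+I_T(u)\big).\]
On averaging over $u$ and applying Lemma 1 we see that
\[\frac{1}{d+\theta}\int_\theta^{2\theta+d}\log\big(1+I_T(u)\big)\dd u
\ge\frac{N\log 2}{n}-\log\delta-\tau
=\frac{d\log 2}{d+\theta+\tau}-\tau+o(1).\]
As $\tau$ is arbitrary this proves (\ref{T2}), and (\ref{T3}) follows by
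monotonicity.

For Theorem 1 we choose $\tau$ small in terms of $\ep$, $d$ and $\Theta$.
If $T$ is large and (\ref{T1}) fails, then by Lemma 3 the integer
$n=\lceil(d+\theta+\tau)L\rceil$ satisfies
\[E_n<1+(1-\ep/2)N/n\quad\mbox{and}\quad n\log\delta\le N.\]
Each $n$ arises from an interval of values $\theta$ of length at most $1/L$,
on which $1/(d+\theta)\le 2L/n$. The first assertion therefore follows
from Lemma 2, with $\ep/2$ in place of $\ep$.

Suppose that the second assertion were false. For any $J$ we could then
find $\theta_1,\ldots,\theta_J$, with $\theta_1\ge 4d/\ep$ and
$\theta_{j+1}\ge 2\theta_j$, such that each of the inequalities
\begin{equation}\label{bad}
I_T(\theta_j)<(1-\ep)d/\theta_j
\end{equation}
holds for a set of $T$ of lower logarithmic density at least $\ep$. When
(\ref{bad}) holds we have $I_T(\theta)<(1-\ep/2)d/(d+\theta)$ throughout
$[\theta_j,(1+\ep/4)\theta_j]$, and the integral of $1/(d+\theta)$ over
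this interval is at least $\ep/6$. So for each large $T$ at most
$6C(\ep/2)/\ep$ of the inequalities (\ref{bad}) can hold. Averaging over
$T$ produces $J\ep\le 6C(\ep/2)/\ep$, which is impossible for large $J$.
\bigskip

We turn to the proof of Lemma 3. Here $\sigma$ lies in a fixed bounded
range unless we say otherwise, and $B$ denotes an arbitrarily large
constant. Implied constants may depend on these and on $F,A,\Theta$
and $\tau$.

We first replace $F$ by a Dirichlet polynomial, as in Bombieri and
Friedlander \cite{BF}. Let $w$ be smooth, equal to 1 on $[0,1/2]$ and to 0
on $[1,\infty)$. Its Mellin transform $\tilde w(v)$ has just a simple pole
at $v=0$, with residue 1, and decays rapidly in vertical strips. With
$X=T^{d+\tau/2}$ and $R$ large we have
\[D(s):=\sum_n a_nw(n/X)n^{-s}
=\frac{1}{2\pi i}\int_{\Re(v)=R}F(s+v)\tilde w(v)X^v\dd v.\]
Let $T\le t\le 2T$, and move the line of integration to $\Re(v)=-R$. A pole
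at $v=1-s$ contributes $O(T^{-B})$, and by the functional equation the new
integral is $O(T^{d(1/2-\sigma)-\tau R/2})$. Hence
\begin{equation}\label{FD}
D(s)=F(s)+O(T^{-B})\qquad(T\le t\le 2T).
\end{equation}

Next we convert Dirichlet polynomials into polynomials in the variable
\[z=\exp\{-2\pi(s-\tfrac12)/T\}.\]
Choose a smooth function $\kappa$ supported in $[-1/2,1/2]$, with
$\kappa(0)=1$, and set
\[\chi(s)=\frac{1}{2\pi}\int_T^{2T}\int_{\R}
\kappa(x)e^{-(s-1/2-iy)x}\dd x\dd y.\]
The inner integral decays rapidly in $|t-y|$, and its integral over all
real $y$ is $2\pi$. Thus $\chi(s)$ differs from the characteristic function
of $T\le t\le 2T$ by
\[O\big((1+\min\{|t-T|,|t-2T|\})^{-B}\big).\]
Let $H(s)=\sum_{n\le Y}h_nn^{-s}$, where $h_1=1$ and where $Y$ and the
$|h_n|$ are at most $T^{O(1)}$. We define
\[H^\flat(z)=1+\sum_{j\in\Z}\chi(s+ijT)\{H(s+ijT)-1\}.\]
The right hand side is entire in $s$, with period $iT$, so that it has a
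Laurent expansion in $z$. The coefficient of $z^k$ in $H^\flat(z)-1$ is
\[\frac1T\int_{\R}\chi(\tfrac12+it)\{H(\tfrac12+it)-1\}e^{2\pi ikt/T}\dd t,\]
which vanishes unless $\log 2-\frac12\le 2\pi k/T\le\log Y+\frac12$. It
follows that $H^\flat$ is a polynomial, with
\[H^\flat(0)=1,\qquad\deg H^\flat\le\frac{T}{2\pi}(\log Y+\tfrac12).\]
Put $\Delta=T^{1/4}$ and $\mathcal{T}=[T+\Delta,2T-\Delta]$. Our estimate for
$\chi$ shows that $H^\flat(z)\ll T^{O(1)}$ for all $t$, and that
\begin{equation}\label{flat}
H^\flat(z)=H(s)+O(T^{-B})\qquad(t\in\mathcal{T}).
\end{equation}

The numbers $z_j$ will be zeros of $D^\flat$. Write
$\rho(\sigma)=\exp\{2\pi(\frac12-\sigma)/T\}$. Jensen's formula states that
\[J(\sigma):=\frac1T\int_T^{2T}\log|D^\flat(z)|\dd t
=\sum_{\substack{D^\flat(a)=0\\ |a|<\rho(\sigma)}}
\log\frac{\rho(\sigma)}{|a|}.\]
Fix $\sigma_0\le-2$ with $\sum_{n\ge2}|a_n|n^{\sigma_0}\le1/2$, and
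suppose that $|\sigma-\sigma_0|\le1$. For $t\in\mathcal{T}$ the functional
equation and Stirling's formula, together with (\ref{FD}) and
(\ref{flat}), yield
\[\log|D^\flat(z)|=(\tfrac12-\sigma)\log(c_Ft^d)
+\log|F(1-\sigma+it)|+O(T^{-1}),\]
where $c_F=Q^2\prod\lambda_j^{2\lambda_j}$. The second term has integral
$O(1)$ over $\mathcal{T}$, since $\log F$ is here an absolutely convergent
Dirichlet series with no constant term.

By periodicity it remains to consider $|t-T|\le\Delta$. Recall that if $f$
is holomorphic on $|s-s_0|\le4r$, with $|f(s_0)|\ge1$ and $\log|f|\le V$, then
\[\int_{-r}^r\big|\log|f(s_0+iy)|\big|\dd y\ll Vr.\]
(There are $O(V)$ zeros in $|s-s_0|<2r$. One removes these with Blaschke
factors, each of which contributes $O(r)$, and applies Harnack's inequality
to what is left.) We use this for $f(s)=D^\flat(z)$, with
$s_0=\sigma+i(T+\Delta)$ and $r=2\Delta$. On the disc in question
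$\log|z|\ll\Delta/T$. Since $D^\flat$ has degree $O(T\log T)$ and size
$T^{O(1)}$ on the unit circle, we may take $V\ll\Delta\log T$. The range
$|t-T|\le\Delta$ therefore contributes $O(T^{-1}\Delta^2\log T)$ to
$J(\sigma)$, and so
\[J(\sigma)=(\tfrac12-\sigma)\Lambda+o(1),\qquad
\Lambda=\frac1T\int_{\mathcal{T}}\log(c_Ft^d)\dd t\sim d\log T.\]
Now let $z_1,\ldots,z_N$ be the zeros of $D^\flat$ in
$|z|<\rho(\sigma_0)$, listed with multiplicity. Then
\[J(\sigma_0)-J(\sigma_0+1)\le 2\pi N/T\le J(\sigma_0-1)-J(\sigma_0),\]
whence $2\pi N/T=\Lambda+o(1)$. Thus $N\sim dL$, and
\[\log\delta=(\tfrac12-\sigma_0)\frac{2\pi N}{T}-J(\sigma_0)=o(1).\]

To bound $E_n$, let $M$ be any mollifier of length $T^\theta$ with
$\theta\le\Theta$, and put $P_0=D^\flat M^\flat$. On the unit circle we have
$|P_0|\le T^{C_0}$ for some constant $C_0$, and $P_0=FM+O(T^{-B})$ when
$t\in\mathcal{T}$. The rest of the circle is an arc on which
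$z-1\ll T^{-3/4}$. We suppress this arc with the factor
\[W(z)=\left(\frac{(1-z)(1-\alpha^pz^p)}{1-\alpha z}\right)^l,\]
a polynomial of the kind introduced by Hal\'asz (see \cite{Tot}). Here
$l>4C_0/3$ is a fixed integer and $0<\alpha<1$. On the circle
\[|W|\le\{2(1+\alpha^p)/(1+\alpha)\}^l.\]
Given $0<\tau_1<1$ we may therefore fix $\alpha$, and then the integer $p$, so
that $|W|\le1+\tau_1$. As $W(0)=1$ we also have
$\|W-1\|^2=\|W\|^2-1\le3\tau_1$. The polynomial $P=P_0W$ then satisfies
\[\|P-1\|\le\|(P_0-1)W\|+\|W-1\|
\le(1+\tau_1)\mathcal{I}(M)^{1/2}+(3\tau_1)^{1/2}+o(1),\]
uniformly in $M$. If $\tau_1$ is small enough in terms of $\tau$, we deduce
for large $T$ that
\[\|P\|^2=1+\|P-1\|^2\le(1+\tau)(1+\mathcal{I}(M)).\]
Finally, $P(0)=1$, the polynomial $P$ is a multiple of $D^\flat$, and
\[\deg P\le(d+\theta+\tau/2)L+O(T)\le(d+\theta+\tau)L.\]
This establishes Lemma 3.
\bigskip

For Lemma 1 we express $E_m$ as a ratio of determinants, as is usual in
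Szeg\H{o}'s theory of orthogonal polynomials. Identify
$\C[z]/(\prod(z-z_j))$ with $\C^N$. Let $U$ be the matrix of multiplication
by $z$, and let $v$ be the vector representing 1. Then $|\det U|=\delta$,
and
\[G_m=\sum_{k=0}^{m-1}(U^kv)(U^kv)^*\]
is positive definite for $m\ge N$. The polynomial
$1+\sum_{k=1}^mp_kz^k$ is divisible by $\prod(z-z_j)$ precisely when
$\sum p_kU^kv=-v$. Subject to this condition the least value of
$\sum|p_k|^2$ is $v^*(UG_mU^*)^{-1}v$. Since $G_{m+1}=UG_mU^*+vv^*$ we obtain
\[E_m=1+v^*(UG_mU^*)^{-1}v=\frac{\det G_{m+1}}{\delta^2\det G_m},\]
so that
\[E_n\cdots E_{2n-1}=\delta^{-2n}\frac{\det G_{2n}}{\det G_n}.\]
However $G_{2n}=G_n+U^nG_n(U^n)^*$. For positive definite $N\times N$ matrices,
Minkowski's determinant inequality implies that
\[\det(G+G')\ge2^N(\det G\det G')^{1/2}.\]
Hence $\det G_{2n}\ge2^N\delta^n\det G_n$, which is what we need.
\bigskip

Only Lemma 2 is left. We shall show that for most $n$ nearly all the $z_j$
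fall into tight, widely separated clusters, whose effects can be added. We
choose a large integer $K$ in terms of $\ep$, and then a small $\eta>0$ in
terms of $K$ and $\ep$. Distances between non-zero points are measured by
taking logarithms, that is, in the cylinder $\C/2\pi i\Z$.

Let $\ell_{j,0}=|\log|z_j||$. For $1\le k<K$ let $\ell_{j,k}$ be the
distance from $z_j$ to the $k$-th nearest of the other members of the list,
or $\infty$ if there is no such member. Call $z_j$ \emph{unsettled} at $n$
if $n\ell_{j,k}\in[\eta,1/\eta]$ for some $k$ with $0\le k<K$. Then
\[\sum_n\frac1n\#\{j:z_j\mbox{ is unsettled at }n\}
\le KN\big(1+2\log(1/\eta)\big).\]
Thus those $n$ at which more than $\ep N/4$ points are unsettled contribute
$O_\ep(1)$ to $\sum1/n$. So also do those with $n<\max(2K,1/\eta)$. We claim
that no other $n$ belongs to $\mathcal{B}$. Suppose to the contrary that one
does, and let $P(z)=\sum p_kz^k$ attain $E_n$, so that
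\[\|P-1\|^2=E_n-1<(1-\ep)N/n.\]

By Jensen's formula the mean of $\log|P|$ on the unit circle is at least
$\sum_j\log^+(1/|z_j|)$, and this mean is at most
$\frac12\log E_n\le N/(2n)$. Hence
\[\sum_j\ell_{j,0}=\log\delta+2\sum_j\log^+(1/|z_j|)\le 2N/n,\]
and at most $2\eta N$ points have $n\ell_{j,0}>1/\eta$.

Call $z_j$ \emph{crowded} if both $\ell_{j,0}$ and $\ell_{j,K-1}$ are at
most $1/(3n)$. To count such points, let $\nu(z)$, for $|z|=1$, be the
number of $z_j$ within distance $1/n$ of $z$. Reflect in the unit circle
those zeros of $P$ which lie inside it. This leaves their distances from $z$
unchanged, and gives a polynomial $P_1$ with the same modulus as $P$ on the
circle. Put $r=1-K/n$. For $|a|\ge1$ we have both $|rz-a|\ge r|z-a|$ and
$|rz-a|\ge K/n$, while $|z-a|\le2/n$ if $a$ is within distance $1/n$ of $z$.
Comparing factors we find that
\[|P(z)|\le r^{-n}(2/K)^{\nu(z)}|P_1(rz)|
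\le e^{2K}(2/K)^{\nu(z)}(1+h(z)),\]
where $h(z)$ is the Poisson integral of $|P-1|$ at $rz$. On taking logarithms
this yields
\[\nu\log(K/2)\le2K+1+\Psi,\qquad
\Psi=h^2+\tfrac12\big(|P|^2-1-2\log|P|\big).\]
The function $\Psi$ is non-negative. Its mean is at most
$\frac32\|P-1\|^2$, because $\|h\|\le\|P-1\|$ and $\log|P|$ has
non-negative mean. Wherever $\nu\ge K$ we have $\nu\ll\Psi/\log K$, so the
integral of $\nu$ over that part of the circle is $O(N/(n\log K))$. On the
other hand a crowded point is counted by $\nu$ throughout an arc of length
$2/(3n)$, and $\nu\ge K$ on this arc. There are therefore $O(N/\log K)$
crowded points, with an absolute implied constant.

Call $z_j$ \emph{good} if it is neither unsettled nor crowded, and has
$n\ell_{j,0}<\eta$. With suitable $K$ and $\eta$ there are at least
$(1-\ep/2)N$ good points. For a good point $\ell_{j,K-1}$ exceeds $1/(3n)$,
and hence exceeds $1/(\eta n)$. The members of the list within distance
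$1/(\eta n)$ of it, itself included, are thus fewer than $K$ in number, and
all lie within distance $\eta/n$. We refer to them as its cluster.

Select a maximal family of good points whose mutual distances exceed
$1/(\eta n)$. Let their arguments be $\phi_1,\ldots,\phi_R$, and let their
clusters have sizes $m_1,\ldots,m_R$. The $\phi_c$ are at least
$1/(2\eta n)$ apart modulo $2\pi$. By maximality the clusters contain every
good point, so that
\[S:=\sum_{c\le R}m_c^2\ge(1-\ep/2)N.\]

If $\mathcal{L}_k$ is the $k$-th Legendre polynomial, then
\[q_m(x)=\sum_{k<m}(2k+1)\mathcal{L}_k(1-2x)\quad\mbox{has}\quad
q_m(0)=\int_0^1q_m(x)^2\dd x=m^2.\]
The members of the $c$-th cluster take the form $\exp(i\phi_c+\xi/n)$ with
$|\xi|\le2\eta$. Let $f_c$ solve the differential equation
\[\prod_\xi\Big(\frac{\rm d}{{\rm d}x}-\xi\Big)f_c=0,\]
with the same derivatives of order less than $m_c$ at $x=0$ as $q_{m_c}$.
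By smooth dependence on the coefficients, both $f_c-q_{m_c}$ and its
derivative are $O_K(\eta)$ on $[0,1]$. The sequence
$f_c(k/n)e^{ik\phi_c}$ is a linear combination of sequences $k^gz_j^k$ in
which $g$ is less than the order of vanishing of $P$ at $z_j$. Consequently
\[\sum_{k=0}^np_kf_c(k/n)e^{ik\phi_c}=0.\]
The term $k=0$ is $m_c^2$. We sum over $c$ and use Cauchy's inequality, to get
\begin{equation}\label{CS}
S^2\le(E_n-1)\sum_{k=1}^n\Big|\sum_{c\le R}f_c(k/n)e^{ik\phi_c}\Big|^2.
\end{equation}
(When every $m_c$ is 1 this is a version of the argument in
\cite[Proposition A]{Rad}. The weight $m^2$ for a zero of order $m$ occurs
in Burnol's work \cite{Bur} on the Nyman--Beurling criterion.)

When the square in (\ref{CS}) is expanded, the diagonal terms total
$n(S+O_K(\eta R))$, since $1/n\le\eta$. For the others we use the inequality
of Montgomery and Vaughan \cite{MV}, that
\[\Big|\sum_{c\ne c'}\frac{u_c\overline{v_{c'}}}{\sin\pi(x_c-x_{c'})}\Big|
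\le\beta^{-1}|{\bf u}|\,|{\bf v}|\]
whenever the real numbers $x_c$ are at least $\beta$ apart modulo 1. Here
$|\cdot|$ is the Euclidean norm. After summing a geometric progression this
shows that
\[S_x({\bf u},{\bf v}):=\sum_{c\ne c'}u_c\overline{v_{c'}}
\sum_{1\le k\le xn}e^{ik(\phi_c-\phi_{c'})}\ll\eta n|{\bf u}|\,|{\bf v}|\]
uniformly in $x$. Writing ${\bf f}=(f_1,\ldots,f_R)$, we see by partial
summation that the off-diagonal terms contribute
\[S_1({\bf f}(1),{\bf f}(1))-\int_0^1\big\{S_x({\bf f}'(x),{\bf f}(x))
+S_x({\bf f}(x),{\bf f}'(x))\big\}\dd x\ll_K\eta nR.\]
Since $R\le S$ it follows from (\ref{CS}) that
\[n(E_n-1)\ge(1-O_K(\eta))S\ge(1-O_K(\eta))(1-\ep/2)N.\]
For small enough $\eta$ the right hand side is at least $(1-\ep)N$. This
contradicts our assumption that $n\in\mathcal{B}$, and so Lemma 2 is proved.

\begin{thebibliography}{9}

\bibitem{AF} L. Alp\"oge and R. Furman, More than two thirds of the zeta
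zeros are simple and on the critical line, arXiv:2608.13637.

\bibitem{BF} E. Bombieri and J.B. Friedlander, Dirichlet polynomial
approximations to zeta functions, \emph{Ann. Scuola Norm. Sup. Pisa
Cl. Sci. (4)}, 22 (1995), 517--544.

\bibitem{Bur} J.-F. Burnol, A lower bound in an approximation problem
involving the zeros of the Riemann zeta function, \emph{Adv. Math.}, 170
(2002), 56--70.

\bibitem{CCCM} E. Carneiro, V. Chandee, A. Chirre and M.B. Milinovich, On
Montgomery's pair correlation conjecture: a tale of three integrals,
\emph{J. Reine Angew. Math.}, 786 (2022), 205--243.

\bibitem{Con} J.B. Conrey, More than two fifths of the zeros of the Riemann
zeta function are on the critical line, \emph{J. Reine Angew. Math.}, 399
(1989), 1--26.

\bibitem{Far} D.W. Farmer, Long mollifiers of the Riemann zeta-function,
\emph{Mathematika}, 40 (1993), 71--87.

\bibitem{MV} H.L. Montgomery and R.C. Vaughan, Hilbert's inequality,
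\emph{J. London Math. Soc. (2)}, 8 (1974), 73--82.

\bibitem{Rad} M. Radziwi\l\l, Limitations to mollifying $\zeta(s)$,
arXiv:1207.6583.

\bibitem{Tot} V. Totik, Polynomials with zeros and small norm on curves,
\emph{Proc. Amer. Math. Soc.}, 140 (2012), 3531--3539.

\end{thebibliography}

\end{document}
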